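\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\set}[1]{\left\{#1\right\}}
\def\bfu{\mathbf U}
\def\bfuu{\overline{\mathbf U}}
\def\bfe{\mathbf E}
\def\bfj{\mathbf J}
\def\bfw{\mathbf W}
\def\uu{\mathcal U}
\def\NN{\mathbb N}
\def\RR{\mathbb R}

\numberwithin{equation}{section}

\begin{document}

\title{Short proofs for the two-dimensional univoque set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A63, Secondary: 28A78}
\keywords{Beta-expansion, quasi-greedy expansion, univoque set, Cantor set, Hausdorff dimension.}

\begin{abstract}
Let $\bfu\subset\RR^2$ consist of the pairs $(x,q)$, $q>1$, for which the equation $x=\sum_{i=1}^\infty c_iq^{-i}$ has a single solution in integers $0\le c_i<q$. De Vries and Komornik proved that $\bfu$ is not closed, that its closure is a Cantor set, and that both sets have Lebesgue measure zero and Hausdorff dimension two.

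We give a short, self-contained proof of this theorem. It needs neither the lexicographic characterizations of expansions nor the dimensions of the sections of $\bfu$. The same lemmas also yield the de Vries--Komornik description of the closure of $\bfu$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $q>1$ be a real number. Throughout the paper we write
\begin{equation*}
m:=\lceil q\rceil-1,\qquad L:=\frac{m}{q-1},\qquad J_q:=[0,L].
\end{equation*}
Thus $m<q\le m+1$; we have $L=1$ if $q$ is an integer, and $L>1$ otherwise. The \emph{digits} in base $q$ are $0,1,\ldots,m$, and a sequence of digits $c=c_1c_2\ldots$ is an \emph{expansion of $x$ in base $q$} if
\begin{equation*}
x=\pi_q(c):=\frac{c_1}{q}+\frac{c_2}{q^2}+\cdots.
\end{equation*}
The numbers having an expansion are exactly those of $J_q$ (see Lemma~\ref{l21}). We put
\begin{equation*}
\bfj:=\set{(x,q):q>1,\ x\in J_q},
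\end{equation*}
and we study the \emph{two-dimensional univoque set}
\begin{equation*}
\bfu:=\set{(x,q)\in\bfj: x\text{ has only one expansion in base }q}.
\end{equation*}
Our aim is a simple proof of the main theorem of de Vries and Komornik \cite{DVK2}:

\begin{theorem}\label{t11}\mbox{}
\begin{itemize}
\item[\rm (i)] The closure $\bfuu$ of $\bfu$ in $\RR^2$ differs from $\bfu$, and it is a Cantor set.\footnote{As in \cite{DVK2}, this means a nonempty perfect set with empty interior. Total disconnectedness is not required; indeed, $\bfu$ contains the half-line $\set{0}\times(1,\infty)$.}
\item[\rm (ii)] The planar Lebesgue measure of $\bfu$ and of $\bfuu$ is zero.
\item[\rm (iii)] $\dim_H\bfu=\dim_H\bfuu=2$.
\end{itemize}
\end{theorem}

Most of the literature concerns the sections
\begin{equation*}
\uu(x):=\set{q>1:(x,q)\in\bfu}\quad\text{and}\quad \uu_q:=\set{x\in J_q:(x,q)\in\bfu}.
\end{equation*}
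Work on $\uu(1)$ goes back to Erd\H os, Horv\'ath and Jo\'o \cite{EHJ}. It is a null set of Hausdorff dimension one (see \cite{DK2}, \cite{KKL}), and L\"u, Tan and Wu \cite{LTW} proved the same for $\uu(x)\cap(1,2)$ when $0<x<1$. For the topology of $\uu_q$ we refer to \cite{DVK1}, \cite{DVKL}, and for its dimension to \cite{GS}, \cite{K}, \cite{KKL}. In particular, $\dim_H\uu_q<1$ if $q$ is not an integer; Sidorov \cite{S} gave a geometric proof of this which applies to a class of iterated function systems with overlaps.

These results do not settle Theorem~\ref{t11}(ii), because a section of $\bfuu$ may be larger than the closure of the corresponding section of $\bfu$. In \cite{DVK2} this difficulty is overcome by an exact description of $\bfuu\cap\bfj$. To state it, let $0<x\le L$ and choose successively, for $n=1,2,\ldots$, the largest digit $a_n$ such that
\begin{equation*}
\frac{a_1}{q}+\cdots+\frac{a_n}{q^n}<x.
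\end{equation*}
The sequence $a=a_1a_2\ldots$ is the \emph{quasi-greedy expansion} of $x$; for $x=0$ one takes $a=0^\infty$. The quasi-greedy expansion of $1$ is denoted by $\alpha_1\alpha_2\ldots$. The \emph{conjugate} $\overline c$ of a sequence $c$ has the digits $\overline{c_i}:=m-c_i$, and sequences are compared lexicographically.

\begin{theorem}[\cite{DVK2}]\label{t12}
Let $(x,q)\in\bfj$, and let $a$ be the quasi-greedy expansion of $x$ in base $q$. Then $(x,q)\in\bfuu$ is equivalent to the condition
\begin{equation}\label{11}
\overline{a_{n+1}a_{n+2}\ldots}\le\alpha_1\alpha_2\ldots\quad\text{for all $n$ with }a_n>0.
\end{equation}
\end{theorem}

A version of Theorem~\ref{t12} for a fixed alphabet was obtained later in \cite{DVKL}. The proof in \cite{DVK2} uses Parry's theory \cite{P} and semicontinuity properties of greedy and quasi-greedy expansions. Theorem~\ref{t11} is then deduced with the help of a dimension bound for greedy expansions omitting a word, dimension estimates for self-similar sets, and a slicing theorem.

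Our proof of Theorem~\ref{t11} uses none of these tools, and it does not use Theorem~\ref{t12}. It rests on two observations. First, the intervals on which two consecutive digits are both available move continuously with the base. Their interiors therefore miss $\bfuu$, and not merely $\bfu$, so that in a non-integer base the section of $\bfuu$ has no point of density. Secondly, in a large base the sequences without the digits $0$ and $m$ give a subset of $\bfu$ which is mapped onto a rectangle by a H\"older map of exponent close to one.

Several ingredients are borrowed. Lemmas~\ref{l21} and \ref{l22} are classical (see, e.g., \cite{BK}, \cite{DK1}, \cite{EJK}). Increasing the base while keeping the sequence, and passing to sections by Fubini's theorem, are ideas of \cite{DVK2}. For a fixed base, the idea of finding a copy of the overlap near every point and at every scale is Sidorov's \cite[Section~3]{S}; for a density argument in that setting see Baker \cite{B}. Omitting extreme digits is a familiar way of producing unique expansions (compare \cite[Section~1]{DVKL}), and the first half of Section~\ref{s3} adapts an argument of Parry \cite{P}.

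Apart from Fubini's theorem, we use only the following two facts without proof.
\begin{itemize}
\item \emph{Lebesgue's density theorem.} If $F\subset\RR$ is measurable, then for almost every $x\in F$ the proportion of $[x-h,x+h]$ occupied by $F$ tends to $1$ as $h\downarrow0$.
\item \emph{H\"older maps} \cite[Proposition~2.3]{F}. If $E\subset\RR^2$ and $f:E\to\RR^2$ satisfies $|f(P)-f(P')|\le C|P-P'|^\theta$ on $E$ with constants $C,\theta>0$, then $\dim_HE\ge\theta\dim_Hf(E)$.
\end{itemize}

Section~\ref{s2} contains four elementary lemmas. Theorem~\ref{t12} is derived from them in Section~\ref{s3}, and Theorem~\ref{t11} in Section~\ref{s4}. A reader interested only in Theorem~\ref{t11} may skip Section~\ref{s3}.

\section{Tails of expansions}\label{s2}

The \emph{tails} of a sequence of digits $c$ in base $q$ are the numbers
\begin{equation*}
t_n(c):=\pi_q(c_{n+1}c_{n+2}\ldots)=q^n\Bigl(\pi_q(c)-\sum_{i=1}^n\frac{c_i}{q^i}\Bigr),\quad n\ge0.
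\end{equation*}
They belong to $J_q$, and $t_n(c)+t_n(\overline c)=L$. If two sequences $c$ and $d$ first differ at the index $n$, and $c_n<d_n$, then
\begin{equation}\label{21}
\pi_q(d)-\pi_q(c)\ge\frac{1-t_n(c)}{q^n}.
\end{equation}

\begin{lemma}\label{l21}
For $0<x\le L$ the quasi-greedy sequence $a$ is an expansion of $x$. All its tails are positive, and $t_n(a)\le1$ whenever $a_n<m$.
\end{lemma}

\begin{proof}
The numbers $x_n:=q^n\bigl(x-\sum_{i=1}^na_iq^{-i}\bigr)$ are positive by construction. If $a_n<m$, then $x_n\le1\le L$ by the maximality of $a_n$. If $a_n=m$ and $x_{n-1}\le L$, then $x_n=qx_{n-1}-m\le qL-m=L$. By induction $x_n\le L$ for all $n$. Hence $\pi_q(a)=x$ and $t_n(a)=x_n$.
\end{proof}

\begin{lemma}\label{l22}
An expansion $c$ of $x$ in base $q$ is the only one if and only if
\begin{equation}\label{22}
t_n(c)<1\ \text{ whenever }c_n<m,\qquad t_n(\overline c)<1\ \text{ whenever }c_n>0.
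\end{equation}
\end{lemma}

\begin{proof}
By \eqref{21}, the first condition excludes an expansion of $x$ larger than $c$. If this condition fails at $n$, then $c_1\ldots c_{n-1}(c_n+1)$, followed by an expansion of $t_n(c)-1\in J_q$, is such an expansion. Conjugation is an order-reversing bijection between the expansions of $x$ and those of $L-x$. Hence the second condition holds if and only if $x$ has no expansion smaller than $c$.
\end{proof}

The next lemma provides points of $\bfuu$, and the last one provides points outside $\bfuu$.

\begin{lemma}\label{l23}
Let $c$ be an expansion of $x$ in base $q$. If $q$ is an integer, or if $c$ satisfies \eqref{22} with $\le1$ in place of $<1$, then $(x,q)$ is an accumulation point of $\bfu$.
\end{lemma}

\begin{proof}
Let $q$ be an integer, so that $L=1$. An expansion of an irrational number $y\in[0,1]$ has irrational tails, and therefore satisfies \eqref{22}. Thus $(y,q)\in\bfu$, and these points accumulate at $(x,q)$.

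Otherwise let $q<r<m+1$. The digits in the bases $q$ and $r$ are the same, and every nonzero tail of $c$ or $\overline c$ becomes strictly smaller when $q$ is replaced by $r$. Hence $c$ satisfies \eqref{22} in base $r$. The points $(\pi_r(c),r)$ thus belong to $\bfu$, and they tend to $(x,q)$ as $r\downarrow q$.
\end{proof}

\begin{lemma}\label{l24}
Let $c_1,\ldots,c_n$ be digits in base $q$ with $c_n>0$. If
\begin{equation*}
x=\frac{c_1}{q}+\cdots+\frac{c_n}{q^n}+\frac{t}{q^n}\quad\text{with}\quad 0<t<L-1,
\end{equation*}
then $(x,q)\notin\bfuu$.
\end{lemma}

\begin{proof}
Since $L>1$, the base $q$ is not an integer. Hence $(x,q)$ belongs to the open set $\bfw$ of all $(y,r)\in\RR^2$ satisfying
\begin{equation*}
m<r<m+1\quad\text{and}\quad 0<s:=r^n\Bigl(y-\sum_{i=1}^n\frac{c_i}{r^i}\Bigr)<\frac{m}{r-1}-1.
\end{equation*}
If $(y,r)\in\bfw$, then $s$ and $s+1$ both lie in $J_r$. So $y$ has two expansions in base $r$: the word $c_1\ldots c_n$ followed by an expansion of $s$, and the word $c_1\ldots c_{n-1}(c_n-1)$ followed by an expansion of $s+1$. Thus $\bfw$ does not meet $\bfu$.
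\end{proof}

\section{Proof of Theorem~\ref{t12}}\label{s3}

If $x=0$, then $(x,q)\in\bfu$ and \eqref{11} is vacuous. We assume from now on that $x>0$.

Suppose first that \eqref{11} holds. By Lemmas~\ref{l21} and \ref{l23}, the relation $(x,q)\in\bfuu$ will follow if we show that the finite number
\begin{equation*}
S:=\sup\set{t_n(\overline a):a_n>0}
\end{equation*}
is at most $1$. Assume that $S>1$, and let $a_n>0$. If the two sequences in \eqref{11} are equal, then $t_n(\overline a)=1$. If they first differ at the index $k$, then $\overline{a_{n+k}}<\alpha_k\le m$. Hence $a_{n+k}>0$, and
\begin{equation*}
t_n(\overline a)\le\sum_{i=1}^k\frac{\alpha_i}{q^i}-\frac1{q^k}+\frac{S}{q^k}\le1+\frac{S-1}{q}.
\end{equation*}
Taking the supremum over $n$ we get $S-1\le(S-1)/q$, a contradiction.

\medskip
Suppose next that \eqref{11} fails for some $n$ with $a_n>0$. Let $k$ be the first index at which the two sequences differ, so that $\overline{a_{n+k}}>\alpha_k$. Then $\alpha_k<m$, whence $L>\pi_q(\alpha_1\alpha_2\ldots)=1$. Also $a_{n+k}<m$, whence $t_{n+k}(\overline a)\ge L-1>0$ by Lemma~\ref{l21}. Therefore
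\begin{equation*}
t_n(\overline a)>\frac{\alpha_1}{q}+\cdots+\frac{\alpha_{k-1}}{q^{k-1}}+\frac{\alpha_k+1}{q^k}\ge1,
\end{equation*}
the last inequality being the maximality of $\alpha_k$. Together with Lemma~\ref{l21} this gives $0<t_n(a)<L-1$, and $(x,q)\notin\bfuu$ by Lemma~\ref{l24}.\qed

\section{Proof of Theorem~\ref{t11}}\label{s4}

(ii) The closed set $\bfuu$ lies in $\RR\times[1,\infty)$. By Fubini's theorem it is enough to show that
\begin{equation*}
F:=\set{x\in\RR:(x,q)\in\bfuu}
\end{equation*}
is a null set for each non-integer $q>1$. We have $F\subset J_q$, because the endpoints of $J_r$ are continuous functions of $r$ near $q$.

Let $x\in F$, let $c$ be any expansion of $x$, and put $s_n:=\sum_{i=1}^nc_iq^{-i}$. By Lemma~\ref{l24}, applied to the word $c_1\ldots c_n1$, the set $F$ misses the open interval
\begin{equation*}
\Bigl(s_n+\frac{1}{q^{n+1}},\ s_n+\frac{L}{q^{n+1}}\Bigr).
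\end{equation*}
This interval and the point $x$ both lie in $[s_n,s_n+Lq^{-n}]$. Hence, for every $n$, the proportion of $[x-Lq^{-n},x+Lq^{-n}]$ not occupied by $F$ is at least $(L-1)/(2qL)>0$. As this holds for every $x\in F$, the density theorem shows that $F$ is a null set.

\medskip
(i) The point $(1/2,2)$ belongs to $\bfuu$ by Lemma~\ref{l23}. It does not belong to $\bfu$, since $1/2=\pi_2(10^\infty)=\pi_2(01^\infty)$. By Lemmas~\ref{l22} and \ref{l23} every point of $\bfu$ is an accumulation point of $\bfu$, so $\bfuu$ is perfect. Its interior is empty by (ii).

\medskip
(iii) Fix an integer $m\ge3$ and put
\begin{equation*}
Q:=[m+\tfrac12,m+1],\quad D:=\set{1,\ldots,m-1}^{\NN},\quad \delta:=\frac1{2m-1},\quad\theta:=\frac{\log(m-1)}{\log(m+1)}.
\end{equation*}
If $c\in D$ and $q\in Q$, then all tails of $c$ and $\overline c$ are at most $(m-1)/(q-1)\le1-\delta$. By Lemma~\ref{l22} the bounded set
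\begin{equation*}
\bfe:=\set{(\pi_q(c),q):c\in D,\ q\in Q}
\end{equation*}
is contained in $\bfu$. In particular a point of $\bfe$ determines $c$, and we may define
\begin{equation*}
f(\pi_q(c),q):=(g(c),q),\quad\text{where}\quad g(c):=\sum_{i=1}^\infty\frac{c_i-1}{(m-1)^i}.
\end{equation*}
The numbers $c_i-1$ run over all digits of the integer base $m-1$, so $f$ maps $\bfe$ onto the rectangle $[0,1]\times Q$.

We claim that $f$ is H\"older continuous with exponent $\theta$. Consider two points $(\pi_q(c),q)$ and $(\pi_r(d),r)$ of $\bfe$ at distance $\rho$. On $Q$ the derivative of $p\mapsto\pi_p(d)$ has absolute value at most $\sum_{i\ge1}i(m-1)m^{-i-1}=1/(m-1)<1$. Hence
\begin{equation*}
|\pi_q(c)-\pi_q(d)|\le|\pi_q(c)-\pi_r(d)|+|r-q|\le2\rho.
\end{equation*}
If $c$ and $d$ first differ at the index $n$, then the left side is at least $\delta(m+1)^{-n}$ by \eqref{21}, so that
\begin{equation*}
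|g(c)-g(d)|\le(m-1)^{1-n}=(m-1)(m+1)^{-n\theta}\le(m-1)(2\rho/\delta)^\theta.
\end{equation*}
The resulting bound is trivial if $c=d$. Since also $|q-r|\le|q-r|^\theta\le\rho^\theta$, the claim follows.

We conclude that
\begin{equation*}
2\ge\dim_H\bfuu\ge\dim_H\bfu\ge\dim_H\bfe\ge\theta\dim_H([0,1]\times Q)=2\theta,
\end{equation*}
and $\theta\to1$ as $m\to\infty$.\qed

\begin{remark}
The argument of \cite{DVK2} shows that the bases $q\le2$ already account for dimension two. Our proof gives this as well, with another choice of $D$. Fix $N\ge1$, let $D$ consist of the sequences $c=u_1\,01\,u_2\,01\ldots$ with $u_j\in\set{0,1}^N$, and put $g(c):=\pi_2(u_1u_2\ldots)$. Any $N+2$ consecutive digits of $c$ include a zero and a one, so all tails of $c$ and $\overline c$ are at most $1/(q-1)-q^{-N-2}$. This is at most $1-\delta$, where $\delta:=2^{-N-3}$, on some interval $Q=[q_N,2]$ with $3/2\le q_N<2$. On $Q$ the derivative of $p\mapsto\pi_p(d)$ has absolute value at most $4$. Hence, if $c$ and $d$ first differ within $u_j$, then as above
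\begin{equation*}
\delta\,2^{-j(N+2)}\le5\rho\quad\text{and}\quad|g(c)-g(d)|\le2^{-(j-1)N}.
\end{equation*}
Thus $f$ maps $\bfe$ onto $[0,1]\times Q$ with H\"older exponent $N/(N+2)$, which tends to $1$ as $N\to\infty$.
\end{remark}

\end{document}
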